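\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\allowdisplaybreaks

\title[The stochastic LLBar equation beyond critical spaces]{The stochastic Landau--Lifshitz--Baryakhtar equation beyond critical spaces in arbitrary dimension}
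\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global existence, pathwise uniqueness and continuous dependence for the stochastic Landau--Lifshitz--Baryakhtar equation on smooth bounded domains of any dimension. The initial datum is an arbitrary element of $H^{-1}$, and the noise is a Lipschitz function of the solution and its gradient. If the noise does not depend on the gradient, we allow any datum in $B^{-1}_{2,\infty}$. This space is supercritical and contains every critical space $B^{d/q-1}_{q,p}$, including the largest one, $B^{-1}_{\infty,\infty}$. The main step is a scale-invariant Morrey bound, valid for all solutions at positive times.
\end{abstract}

\keywords{Stochastic Landau--Lifshitz--Baryakhtar equation, pathwise uniqueness, supercritical data, Morrey estimates, local monotonicity}
\subjclass[2020]{Primary: 60H15; Secondary: 35A02, 35B65, 35K35}
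\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Landau--Lifshitz--Baryakhtar equation \cite{Bar} models a ferromagnet at temperatures at which the length of the magnetization is not conserved. Besides precession and local damping, it contains an exchange damping term, which makes it a parabolic system of fourth order. Thermal fluctuations enter through a random forcing.

Let $\D\subset\R^d$, $d\ge1$, be a bounded domain with $C^\infty$ boundary. The magnetization $u$ takes values in $\R^3$ and satisfies
\[
\rd u=(\lambda_r\Heff-\lambda_e\Delta\Heff-\gamma u\times\Heff)\,\rd t+\sum_{k\ge1}g_k(t,\omega,\cdot,u,\nabla u)\,\rd W^k,
\]
with $\partial_nu=\partial_n\Heff=0$ on $\partial\D$. Here $\Heff=\alpha\Delta u+\kappa_1u-\kappa_2|u|^2u$, the constant $\kappa_1$ is real, and the other constants are positive. The $W^k$ are independent Brownian motions on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\Prob)$ with the usual conditions. After expanding $\Heff$, the problem reads
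\begin{equation}\label{eq:main}
\rd u=b(u)\,\rd t+G(u)\,\rd W,\qquad u(0)=u_0,
\end{equation}
where $G_k(u)=g_k(\cdot,u,\nabla u)$ and
\begin{gather*}
b(u)=-Au+\gamma_1\Delta f(u)+\gamma_2P(u)-\gamma_3f(u),\\
A=\alpha_1\Delta^2+\alpha_2\Delta+\alpha_3,\qquad f(u)=|u|^2u,\qquad P(u)=\Delta u\times u,
\end{gather*}
with $\alpha_1,\gamma_1,\gamma_2,\gamma_3>0$ and $\alpha_2,\alpha_3\in\R$.

\subsection{Overview of previous results}
All the well-posedness results for this equation that we know of concern $d\le3$. The deterministic problem was solved in \cite{ST}, and the stochastic problem with $H^2$ data in \cite{GST}. For $L^2$ data, \cite{XZL} obtains pathwise uniqueness when $d\le2$, but only martingale solutions when $d=3$. The same gap remains in the recent work \cite{LX} on $\R^d$.

The closest result is due to Butori, Evangelopoulos-Ntemiris, Marino and Orteu-Capdevila \cite[Theorem~3.10]{BEMO}. They prove global well-posedness in the critical spaces $B^{d/q-1}_{q,p}$ for $d\le3$, $2\le q<\infty$ and $2<p<\infty$, and for $p=q=2$. In that theorem $g$ is independent of $\nabla u$, and its first derivatives are Lipschitz in $u$. For noise that is only Lipschitz in $(u,\nabla u)$, they treat $L^2$ data when $d\le2$, and they record uniqueness for $L^2$ data in $d=3$ as open. For the related stochastic Cahn--Hilliard equation, a theory in critical spaces for $d\le4$ is given in \cite{BCGKW}.

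We remove the restrictions on $d$, $p$ and $q$ from the existence and uniqueness statement, and we go $d/2$ derivatives below the critical Sobolev regularity. The noise only needs to be Lipschitz. Uniqueness for $L^2$ data in $d=3$ is a special case. For $d\le3$ and the noise of \cite[Theorem~3.10]{BEMO}, our solutions have the smoothing property proved there. For $d\ge4$ we obtain a critical Morrey bound, but we do not prove smoothness.

We estimate differences of solutions in $H^{-1}$. This norm is classical for the Cahn--Hilliard equation (see, e.g., \cite{DD}), and we use it within a local monotonicity argument of the kind developed in \cite{LR}. The precession term is not monotone. To control it we need $|u|^2$ to be form bounded with respect to $\Delta^2$, and for $d\ge5$ this does not follow from the $H^{-1}$ energy estimate. We observe that $|u|^2$ is almost a subsolution of the porous medium equation on length scales $r\gg1/|u|$. Subsolutions are locally bounded, and iterating over scales shows that the mean of $|u|^2$ on a ball of radius $r$ is $O(r^{-2})$. The iteration combines the compactness method of Avellaneda and Lin \cite{AL} with intrinsic scaling \cite{DiB}.

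For data in $B^{-1}_{2,\infty}$ the $H^{-1}$ energy may be infinite. We then insert a time weight $t^\eps$ and let $\eps\downarrow0$. This step is modelled on the uniqueness proof of Greco, Iwaniec and Sbordone in grand Lebesgue spaces \cite{GIS}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes the function spaces, and Section~\ref{sec:results} states the results. In Section~\ref{sec:proofs} we first prove the structural inequalities and a local energy identity. We then prove the Morrey bound, and use it to treat data in $H^{-1}$ and in $B^{-1}_{2,\infty}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\|\cdot\|_p$ for the $L^p(\D)$ norm of scalar, vector or $\ell^2$-valued functions, and $(\cdot,\cdot)$ for the $L^2$ pairing. The ball of radius $r$ about the origin is $B_r$, and $\D(x,r)=\D\cap(x+B_r)$. Constants $c,C>0$, and those implicit in $\lesssim$, may depend on $\D$ and on the coefficients of the equation, but not on the solution. The letter $M$ denotes a continuous real local martingale. A family of real random variables is \emph{tight} if it is bounded in probability.

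\subsection{Function spaces}
Let $\Delta$ be the Neumann Laplacian. For $s\in\R$, let $H^s$ be the space with norm $\|(1-\Delta)^{s/2}\cdot\|_2$, which is called ${}_\nu H^s$ in \cite{BEMO}. Thus $H^1=W^{1,2}$, and elements of $H^2$ satisfy the Neumann condition. Put
\[
V=H^1\cap L^4,\qquad \cN(v)=\|v\|_{H^1}^2+\|v\|_4^4,\qquad Z=H^3\cap W^{2,4}.
\]
We regard $b$ as a map $V\to Z^*$ by setting, for $\varphi\in Z$,
\begin{gather*}
\langle Av,\varphi\rangle=-\alpha_1(\nabla v,\nabla\Delta\varphi)+(v,\alpha_2\Delta\varphi+\alpha_3\varphi),\\
\langle\Delta f(v),\varphi\rangle=(f(v),\Delta\varphi),\qquad
\langle P(v),\varphi\rangle=-(\nabla v\times v,\nabla\varphi).
\end{gather*}

For $0<h\le1$ let $R_h=(1-h\Delta)^{-1}$. We use the following standard facts. The operator $R_h$ has a symmetric kernel $k_h\ge0$, and $R_h1=1$. It maps $L^4$ into $W^{2,4}$, and $V$ isomorphically onto $Z$. On $H^s$, $L^p$ and $W^{1,p}$, $1<p<\infty$, the $R_h$ are uniformly bounded and tend strongly to the identity as $h\downarrow0$. The formula $\|v\|_{(h)}^2=\langle v,R_hv\rangle$ defines an equivalent norm on $H^{-1}$, which increases to $\|v\|_2$ as $h\downarrow0$. Finally, elliptic regularity and the Gagliardo--Nirenberg inequality give
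\begin{equation}\label{eq:GN}
\|\nabla z\|_4^2\lesssim\|z\|_4\|\Delta z\|_4,\qquad z\in Z.
\end{equation}

Besov spaces are those of the Neumann Laplacian. In particular,
\[
\|v\|_{B^{-1}_{q,\infty}}=\sup_{0<s\le1}s^{1/2}\|e^{s\Delta}v\|_q .
\]
The spectral component of $v$ with $4^j\le1-\Delta<4^{j+1}$ has $L^2$ norm at most $C2^j\|v\|_{B^{-1}_{2,\infty}}$. Summing over $j$ gives
\begin{equation}\label{eq:besov}
\|v\|_{H^{-1-2\eps}}^2\lesssim\eps^{-1}\|v\|_{B^{-1}_{2,\infty}}^2,\qquad0<\eps\le1.
\end{equation}

\subsection{Scaling and criticality}
The principal part $\partial_tu=-\alpha_1\Delta^2u+\gamma_1\Delta f(u)$ is invariant under $u\mapsto\lambda u(\lambda^4t,\lambda x)$. The spaces $B^{d/q-1}_{q,p}$ are therefore critical, and so is the Morrey quantity $\sup_{x,r}r^{2-d}\int_{\D(x,r)}|v|^2$. The space $H^{-1}$ is supercritical for every $d$, and $H^1$ is supercritical for $d\ge5$. Since $\D$ is bounded, for $1<q<\infty$ and $1\le p\le\infty$ we have
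\begin{equation}\label{eq:embed}
B^{d/q-1}_{q,p}\hookrightarrow H^{-1}\hookrightarrow B^{-1}_{2,\infty},\qquad
B^{-1}_{\infty,p}\hookrightarrow B^{-1}_{\infty,\infty}\hookrightarrow B^{-1}_{2,\infty}.
\end{equation}

\section{Main results}\label{sec:results}

Our first assumption is the one made in the weak setting of \cite{BEMO}. It places no restriction on the size of the Lipschitz constant.

\begin{assumption}[Lipschitz noise]\label{ass:1}
The map $g\colon\R_+\times\Omega\times\D\times\R^3\times\R^{3\times d}\to\ell^2(\mathbb N;\R^3)$ is progressively measurable. For every $T>0$, the function $g^{(0)}=g(\cdot,0,0)$ belongs to $L^2((0,T)\times\Omega\times\D;\ell^2)$. There is $L>0$ such that
\[
\|g(t,\omega,x,y,z)-g(t,\omega,x,y',z')\|_{\ell^2}\le L|y-y'|+L|z-z'|.
\]
\end{assumption}

\begin{assumption}[Boundedness at the origin]\label{ass:2}
Assumption~\ref{ass:1} holds, and $g^{(0)}\in L^\infty((0,T)\times\Omega\times\D;\ell^2)$ for every $T>0$.
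\end{assumption}

Both assumptions follow from the hypotheses of \cite[Theorem~3.10]{BEMO}.

\begin{definition}\label{def:sol}
Let $u_0\in L^0_{\mathcal F_0}(\Omega;H^{-2})$. A \emph{solution} is a continuous adapted $Z^*$-valued process $u$ on $[0,\infty)$ such that, almost surely,
\begin{equation}\label{eq:class}
\int_0^T\bigl(t^\eps\cN(u)+\|G(u)\|_2^2\bigr)\,\rd t<\infty\qquad\text{for all }\eps,T>0,
\end{equation}
and \eqref{eq:main} holds in integrated form in $Z^*$. It is an \emph{energy solution} if $u_0\in H^{-1}$ a.s.\ and \eqref{eq:class} also holds with $\eps=0$.
\end{definition}

The drift is integrable because $\|b(v)\|_{Z^*}\lesssim1+\cN(v)^{3/4}$.

\subsection{The variational setting}

\begin{theorem}[Global well-posedness in $H^{-1}$]\label{thm:var}
Let $d\ge1$. Suppose that Assumption~\ref{ass:1} holds and, if $d\ge5$, that Assumption~\ref{ass:2} holds. For every $u_0\in L^0_{\mathcal F_0}(\Omega;H^{-1})$ there is a unique energy solution $u$. Almost surely,
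\[
u\in C([0,\infty);H^{-1})\cap C((0,\infty);L^2)\cap L^2_{\rm loc}((0,\infty);H^2),
\]
and for every $T>0$,
\begin{equation}\label{eq:energy}
\E\sup_{t\le T}\|u(t)\|_{H^{-1}}^2+\E\int_0^T\cN(u)\,\rd t\le C_T\bigl(1+\E\|u_0\|_{H^{-1}}^2\bigr).
\end{equation}
If $u_0^n\to u_0$ in $H^{-1}$ in probability, then the energy solutions converge in probability in $C([0,T];H^{-1})\cap L^2(0,T;H^1)\cap L^4(0,T;L^4)$.
\end{theorem}

\begin{corollary}[$L^2$ data]\label{cor:L2}
If in addition $u_0\in L^2$ a.s., then
\[
u\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^2)\quad\text{a.s.}
\]
For $d\le4$, pathwise uniqueness holds in $L^\infty(0,T;L^2)\cap L^2(0,T;H^2)$.
\end{corollary}

\subsection{Rough initial data}

\begin{theorem}[Global well-posedness in $B^{-1}_{2,\infty}$]\label{thm:rough}
Let $d\ge1$. Suppose that Assumption~\ref{ass:2} holds and that $g$ does not depend on the gradient variable. Let $u_0\in L^0_{\mathcal F_0}(\Omega;H^{-2})$ belong to $B^{-1}_{2,\infty}$ a.s. Then there is a unique solution $u$. Almost surely, for every $\delta>0$,
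\[
u\in C([0,\infty);H^{-1-\delta})\cap C((0,\infty);L^2)\cap L^2_{\rm loc}((0,\infty);H^2).
\]
If $u_0^n\to u_0$ in $H^{-2}$ in probability and $(\|u_0^n\|_{B^{-1}_{2,\infty}})_n$ is tight, then for all $\eps>0$ and $0<s<T$ the corresponding solutions satisfy
\begin{equation}\label{eq:conv}
\sup_{s\le t\le T}\|u^n-u\|_{H^{-1}}^2+\int_0^Tt^\eps\cN(u^n-u)\,\rd t\to0\quad\text{in probability}.
\end{equation}
\end{theorem}

By \eqref{eq:embed}, Theorem~\ref{thm:rough} covers data of any size in $B^{d/q-1}_{q,p}$ for
\[
d\ge1,\qquad1<q\le\infty,\qquad1\le p\le\infty .
\]
When $q<\infty$, Theorem~\ref{thm:var} also allows gradient noise.

\subsection{Regularity at positive times}

\begin{theorem}[Critical Morrey bound]\label{thm:morrey}
Let $d\ge1$, $\beta=1/(d+4)$ and $T>0$, and suppose that Assumption~\ref{ass:2} holds. There is a deterministic constant $C_T$ with the following property. For every solution $u$ there is a finite random variable $\Xi\ge0$ such that, almost surely,
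\begin{equation}\label{eq:morrey}
r^{-d}\int_{\D(x,r)}|u(t)|^2\le C_Tr^{-2}+\Xi\,t^{\beta-1}r^{-\beta}
\end{equation}
for all $x\in\D$, $0<r\le1$ and $0<t\le T$.
\end{theorem}

By the Gaussian bound for the Neumann heat kernel, \eqref{eq:morrey} implies that $u$ is locally bounded on $(0,\infty)$ with values in the critical space $B^{-1}_{\infty,\infty}$.

\begin{corollary}[Smoothing for $d\le3$]\label{cor:smooth}
Let $d\le3$ and let $g$ satisfy \cite[Assumption~2]{BEMO}. Then the solutions of Theorem~\ref{thm:rough} satisfy, almost surely and in the notation of \cite{BEMO},
\[
u\in H^{\theta,r}_{\rm loc}((0,\infty);{}_\nu H^{3-4\theta,q}),\qquad0\le\theta<\tfrac12,\quad r,q\in[2,\infty).
\]
For the data of \cite[Theorem~3.10]{BEMO}, they coincide with the solutions constructed there.
\end{corollary}

\begin{remark}
For $d\ge4$ we do not show that solutions are bounded, or that they remain in $B^{d/q-1}_{q,p}$ for $q<\infty$. We also do not claim that $B^{-1}_{2,\infty}$ is the largest possible space of data. Gradient noise is excluded from Theorem~\ref{thm:rough} because, already for the linear flow, $\nabla e^{-t\Delta^2}u_0$ is square integrable near $t=0$ only if $u_0\in H^{-1}$.
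\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Overview and auxiliary results}
Assumption~\ref{ass:1} is in force throughout. Lemma~\ref{lem:mono} reduces uniqueness in $H^{-1}$ to the time integrability of a form bound $K(u)$. That integrability will come from the Morrey bound, which rests on the local energy identity of Proposition~\ref{prop:local}.

We quote two results from the variational theory. The first is the It\^o formula of \cite[Theorem~2.1]{GS}, for the spaces $H^1$ and $L^4$ and the pivot space $(H^{-1},\|\cdot\|_{(h)})$. Let $\rd y=(a_1+a_2)\,\rd t+\Sigma\,\rd W$ in $Z^*$ on $[s,T]$, with progressive coefficients. Suppose that, almost surely, $y(s)\in H^{-1}$ and
\[
\int_s^T\bigl(\cN(y)+\|R_ha_1\|_{H^{-1}}^2+\|R_ha_2\|_{4/3}^{4/3}+\|\Sigma\|_2^2\bigr)\,\rd t<\infty .
\]
Then $y\in C([s,T];H^{-1})$ a.s., and
\begin{equation}\label{eq:ito}
\rd\|y\|_{(h)}^2=\Bigl(2\langle a_1+a_2,R_hy\rangle+\sum_k\|\Sigma_k\|_{(h)}^2\Bigr)\rd t+2\sum_k(R_hy,\Sigma_k)\,\rd W^k .
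\end{equation}
In our applications $a_1$ is the linear part of the drift.

The second is the existence theorem for monotone equations, in the form of \cite[Theorem~3.6]{Zh}. Let $X_1,X_2$ be separable reflexive spaces embedded in a Hilbert space $\mathcal H$, with $X_1\cap X_2$ dense in each of the three spaces, and let $q_1,q_2\ge2$. Let $A_i\colon X_i\to X_i^*$ be continuous with $\|A_iv\|_{X_i^*}\lesssim1+\|v\|_{X_i}^{q_i-1}$, and put $\mathcal A=A_1+A_2$. Suppose that $G$ is progressive and that
\begin{align*}
2\langle\mathcal Au-\mathcal Av,u-v\rangle+\|G(u)-G(v)\|_{\mathcal L_2(\ell^2,\mathcal H)}^2&\le C\|u-v\|_{\mathcal H}^2,\\
2\langle\mathcal Av,v\rangle+\|G(v)\|_{\mathcal L_2(\ell^2,\mathcal H)}^2+c\sum_i\|v\|_{X_i}^{q_i}&\le C\|v\|_{\mathcal H}^2+\xi,
\end{align*}
with $\xi\in L^1((0,T)\times\Omega)$. Then $\rd u=\mathcal Au\,\rd t+G(u)\,\rd W$ has a solution with paths in $C([0,T];\mathcal H)\cap\bigcap_iL^{q_i}(0,T;X_i)$ for each datum in $L^2_{\mathcal F_0}(\Omega;\mathcal H)$.

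We also need a standard stochastic Gronwall inequality.

\begin{lemma}\label{lem:gronwall}
Let $X\ge0$ be continuous and adapted, and let $a,k,r\ge0$ be progressive with integrable paths. If $\rd X+a\,\rd t\le(kX+r)\,\rd t+\rd M$ on $[s,T]$, then for all $\lambda,\eta,\Lambda>0$,
\[
\Prob\Bigl(\sup_{[s,T]}X+\int_s^Ta>\lambda\Bigr)\le\frac{2e^\Lambda\eta}\lambda+\Prob\Bigl(X_s+\int_s^Tr>\eta\Bigr)+\Prob\Bigl(\int_s^Tk>\Lambda\Bigr).
\]
\end{lemma}

\begin{proof}
With $\varpi_t=\exp(-\int_s^tk)$ we have $\varpi X+\int\varpi a\le X_s+\int r+\int\varpi\,\rd M$. Stop when $X_s+\int r$ exceeds $\eta$. The stopped process $\eta+\int\varpi\,\rd M$ is a nonnegative local martingale, and the maximal inequality gives the claim.
\end{proof}

For $v\in V$ and $z=R_hv$ define
\begin{gather*}
\cB_h(v)=\|\Delta z\|_2^2+h\|\nabla\Delta z\|_2^2,\qquad\cE_h(v)=-(f(v),\Delta z),\\
\cE(v)=\int_\D\Bigl(|v|^2|\nabla v|^2+2\sum_j(v\cdot\partial_jv)^2\Bigr)\in[0,\infty].
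\end{gather*}
The last integrand equals $\nabla f(v):\nabla v$. If $\lambda\ge0$ is a nondecreasing function, then for $p,p'\in\R^3$,
\begin{equation}\label{eq:radial}
\bigl(\lambda(|p|)p-\lambda(|p'|)p'\bigr)\cdot(p-p')\ge\tfrac12\bigl(\lambda(|p|)+\lambda(|p'|)\bigr)|p-p'|^2,
\end{equation}
since the two sides differ by $\frac12(\lambda(|p|)-\lambda(|p'|))(|p|^2-|p'|^2)$.

\begin{lemma}\label{lem:E}
For $v\in V$ we have $\|v-R_hv\|_4^4\le8h\cE_h(v)$ and $\cE_h(v)\le C\cE(v)$. Moreover, $\cE_h(v)\to\cE(v)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
Since $h\Delta R_h=R_h-1$,
\[
q_h(y,v):=-(y,\Delta R_hv)=\frac1{2h}\iint k_h(x,x')(y(x)-y(x'))\cdot(v(x)-v(x')).
\]
By \eqref{eq:radial}, $(f(p)-f(p'))\cdot(p-p')\ge\frac14|p-p'|^4$. Jensen's inequality gives the first claim.

For $n\ge0$ let $f^n(p)=(|p|^2-n^2)_+p$ and $U_n(p)=(|p|-n/2)_+p$. Then
\[
0\le(f^n(p)-f^n(p'))\cdot(p-p')\le48|U_n(p)-U_n(p')|^2.
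\]
Indeed, we may assume $|p|\ge\max\{|p'|,n\}$. The middle term is then at most $3|p|^2|p-p'|^2$, and \eqref{eq:radial} gives $|U_n(p)-U_n(p')|\ge\frac14|p||p-p'|$. As $q_h(y,y)\le\|\nabla y\|_2^2$, we obtain
\[
0\le q_h(f^n(v),v)\le C\int_{\{|v|>n/2\}}|v|^2|\nabla v|^2 .
\]
The case $n=0$ is the second claim. The map $f-f^n$ is Lipschitz, so $q_h((f-f^n)(v),v)\to(\nabla(f-f^n)(v),\nabla v)$ as $h\downarrow0$. This limit increases to $\cE(v)$ as $n\to\infty$, and the last claim follows.
\end{proof}

\begin{lemma}[Coercivity]\label{lem:coer}
There is $h_*\in(0,\min\{1,\gamma_1/\gamma_3\}]$ such that, for $0<h\le h_*$ and $v\in V$,
\begin{align}
-2\langle Av,R_hv\rangle+4L^2\|v\|_{H^1}^2&\le-\alpha_1\cB_h(v)-\|v\|_{H^1}^2+C\|v\|_2^2,\label{eq:lin}\\
2\langle b(v),R_hv\rangle+\|G(v)\|_2^2&\le-c(\cB_h+\cE_h+\cN)(v)+C(1+\|g^{(0)}\|_2^2).\label{eq:coer}
\end{align}
The constants do not depend on $h$, and \eqref{eq:coer} also holds with $\gamma_2=0$.
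\end{lemma}

\begin{proof}
We have $\langle Av,R_hv\rangle\ge\alpha_1\cB_h(v)-C\|v\|_{H^1}^2$. On the eigenspace $-\Delta=\mu$, the form $\cB_h$ has symbol $\mu^2/(1+h\mu)\ge\frac12\min\{\mu^2,\mu/h\}$. Hence $\Lambda\|\nabla v\|_2^2\le\cB_h(v)+2\Lambda^2\|v\|_2^2$ whenever $h\le1/(2\Lambda)$. Taking $\Lambda$ large gives \eqref{eq:lin}.

Let $z=R_hv$, so that $v-z=-h\Delta z$. The cubic terms give
\[
(f(v),\gamma_1\Delta z-\gamma_3z)=-(\gamma_1-\gamma_3h)\cE_h(v)-\gamma_3\|v\|_4^4 .
\]
Since $(\partial_jz\times v)\cdot\partial_jz=0$, we have $\langle P(v),z\rangle=h(\nabla\Delta z\times v,\nabla z)$. By \eqref{eq:GN}, $h\|\nabla z\|_4^2\lesssim\|v\|_4\|v-z\|_4$. Lemma~\ref{lem:E} now yields, for any $\delta>0$,
\[
|\langle P(v),z\rangle|\le C\cB_h(v)^{1/2}\|v\|_4^{3/2}\|v-z\|_4^{1/2}\le\delta\cB_h(v)+\delta\|v\|_4^4+C_\delta h\cE_h(v).
\]
Finally, $\|G(v)\|_2^2\le2\|g^{(0)}\|_2^2+4L^2\|v\|_{H^1}^2$ and $\|v\|_2^2\le\delta\|v\|_4^4+C_\delta$. Choose first $\delta$ and then $h_*$ small.
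\end{proof}

From now on we write $R=R_{h_*}$, $\|\cdot\|_*=\|\cdot\|_{(h_*)}$ and $\kappa=\gamma_1/h_*-\gamma_3\ge0$. For $v\in L^2$, let $K(v)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:K}
\int_\D|v|^2\psi^2\le\delta_*\|\psi\|_{W^{2,2}}^2+K(v)\|\psi\|_2^2\qquad\text{for all }\psi\in W^{2,2}(\D).
\end{equation}
The number $\delta_*>0$ is fixed in the next proof. The function $K$ is lower semicontinuous on $L^2$, hence Borel.

\begin{lemma}[Local monotonicity]\label{lem:mono}
For $u,v\in V$ put $w=u-v$, $m=(|u|^2+|v|^2)^{1/2}$ and $D(u,v)=\|w\|_{H^1}^2+\|mw\|_2^2$. Then $\cN(w)\le2D(u,v)$, and
\begin{multline}\label{eq:mono}
2\langle b(u)-b(v),Rw\rangle+\|G(u)-G(v)\|_2^2\\
\le-cD(u,v)+C\bigl(1+K(u)+K(v)\bigr)\|w\|_*^2 .
\end{multline}
Moreover, for $\varphi\in V$,
\begin{equation}\label{eq:lip}
|\langle b(u)-b(v),R\varphi\rangle|\lesssim\|w\|_{H^1}\|\varphi\|_{H^1}+\|m\|_4D(u,v)^{1/2}\|\varphi\|_4 .
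\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $|w|^2\le2m^2$. Write $\nabla u\times u-\nabla v\times v=\nabla w\times u+\nabla v\times w$, and integrate the second term by parts, using $v\times w\in W^{1,4/3}$. For $z\in Z$ this gives
\[
\langle P(u)-P(v),z\rangle=-(\nabla w\times(u+v),\nabla z)+(v\times w,\Delta z).
\]
Together with $|f(u)-f(v)|\lesssim m^2|w|$ and H\"older's inequality, this proves \eqref{eq:lip}.

Now take $z=Rw$. Then
\[
|\langle P(u)-P(v),z\rangle|\lesssim\|\nabla w\|_2\|m\nabla z\|_2+\|mw\|_2\|w\|_2 .
\]
Since $\gamma_1\Delta z-\gamma_3z=-\gamma_1w/h_*+\kappa z$, inequality \eqref{eq:radial} gives
\[
(f(u)-f(v),\gamma_1\Delta z-\gamma_3z)\le-\frac{\gamma_1}{2h_*}\|mw\|_2^2+C\|mw\|_2\|mz\|_2 .
\]
By \eqref{eq:lin}, the left side of \eqref{eq:mono} is therefore at most
\[
-cD(u,v)+C\bigl(\|w\|_2^2+\|mz\|_2^2+\|m\nabla z\|_2^2\bigr).
\]
Apply \eqref{eq:K} to the components of $z$ and $\nabla z$. We have $\|z\|_{W^{3,2}}\lesssim\|w\|_{H^1}$, $\|z\|_{H^1}\lesssim\|w\|_*$ and $\|w\|_2^2\lesssim\|w\|_*\|w\|_{H^1}$. Thus \eqref{eq:mono} holds once $\delta_*$ is small.
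\end{proof}

To treat solutions and their approximations together, we call a continuous adapted $Z^*$-valued process $u$ \emph{admissible on $[s,T]$} if $\cN(u)\in L^1(s,T)$ a.s.\ and
\begin{equation}\label{eq:adm}
\rd u=\bigl(-Au+\gamma_1\Delta f(u)-\gamma_3f(u)+F\bigr)\rd t+G(u)\,\rd W .
\end{equation}
Here either $F=\gamma_2P(u)$, or $F$ is progressive, belongs to $L^{4/3}((s,T)\times\D)$ a.s., and satisfies $u\cdot F\le0$ pointwise. The next result is an analogue of Lions' energy equality for $L^4$ solutions of the Navier--Stokes equations \cite{Li}.

\begin{proposition}[Local energy identity]\label{prop:local}
Let $u$ be admissible on $[s,T]$, with $u(s)\in L^2$ a.s. Then, almost surely, $u\in C([s,T];L^2)\cap L^2(s,T;H^2)$ and $\cE(u)\in L^1(s,T)$. For every $\rho\in C^\infty(\overline\D)$ with $\partial_n\rho=0$,
\begin{equation}\label{eq:local}
\begin{aligned}
\rd\int\rho|u|^2=\Bigl[&-2\alpha_1(\Delta u,\Delta(\rho u))-2(\alpha_2\Delta u+\alpha_3u+\gamma_3f(u)-F,\rho u)\\
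&-2\gamma_1\int\rho\nabla f(u):\nabla u+\frac{3\gamma_1}2\int|u|^4\Delta\rho\\
&+\int\rho\|G(u)\|_{\ell^2}^2\Bigr]\rd t+\rd M^\rho,
\end{aligned}
\end{equation}
where $\rd M^\rho=2\sum_k(\rho u,G_k(u))\,\rd W^k$.
\end{proposition}

\begin{proof}
\emph{Step 1: regularity.} Apply \eqref{eq:ito} and \eqref{eq:coer}. For the second type of $F$, use also $|(F,R_hu)|\le\|F\|_{4/3}\|u\|_4$. By Lemma~\ref{lem:gronwall}, the variables
\[
\sup_{[s,T]}\|u\|_{(h)}^2+\int_s^T(\cB_h+\cE_h)(u)\,\rd t,\qquad h\le h_*,
\]
are tight. Let $h\downarrow0$ and use Lemma~\ref{lem:E} and Fatou's lemma. Almost surely, $u$ is bounded in $L^2$, and $\|\Delta u\|_2^2+\cE(u)$ is integrable. Consequently $f(u)\in L^{4/3}(s,T;W^{1,4/3})$ and $P(u)\in L^{4/3}((s,T)\times\D)$. Since $u\cdot P(u)=0$, the first type of $F$ is now a special case of the second.

\emph{Step 2: the identity.} As \eqref{eq:local} is linear in $\rho$, we may assume $\rho=\zeta^4$ with $\zeta>0$ smooth and $\partial_n\zeta=0$. Put $\eta=\zeta^2$. Multiplication by $\eta$ preserves $Z$, so \eqref{eq:ito} applies to $y=\eta u$. The drift is tested with $\eta R_h\eta u$, which tends to $\rho u$ in $L^2(s,T;H^2)\cap L^4(s,T;L^4)$. This gives the convergence of every drift term except the one containing $\Delta f(u)$. The It\^o correction converges monotonically, and the stochastic integral converges uniformly in probability.

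For the remaining term we use the operator identity
\[
\Delta\eta R_h\eta=\zeta^3\Delta R_h\zeta+[\Delta,\eta]R_h\eta+\eta R_h[\Delta,\zeta]R_h\zeta,
\]
which follows from $[\Delta R_h,\zeta]=R_h[\Delta,\zeta]R_h$. The operator $[\Delta,\zeta]=2\nabla\zeta\cdot\nabla+\Delta\zeta$ is skew-symmetric because $\partial_n\zeta=0$, and so is $[\Delta,\eta]$. Writing $f=f(u)$, we get
\[
(f,\Delta\eta R_h\eta u)=-\cE_h(\zeta u)-([\Delta,\eta]f,R_h\eta u)-([\Delta,\zeta]R_h\eta f,R_h\zeta u).
\]
By Lemma~\ref{lem:E}, Step 1 and dominated convergence, the right side converges in $L^1(s,T)$ to $-\cE(\zeta u)-([\Delta,\eta]f,\eta u)-([\Delta,\zeta]\eta f,\zeta u)$. Since $f\cdot\partial_ju=\frac14\partial_j|u|^4$ and $u\cdot\partial_jf=\frac34\partial_j|u|^4$, this limit equals
\[
-\int\Bigl(\rho\nabla f:\nabla u+\tfrac32\nabla\rho\cdot\nabla|u|^4+\tfrac34|u|^4\Delta\rho\Bigr)=-\int\rho\nabla f:\nabla u+\tfrac34\int|u|^4\Delta\rho .
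\]
This proves \eqref{eq:local}. Taking $\rho=1$ shows that $\|u\|_2$ is continuous. As $u$ is weakly continuous in $L^2$, it is continuous in $L^2$.
\end{proof}

If $u$ is admissible on $[s,T]$ for every $s>0$, then Fubini's theorem gives $u(s)\in V$ a.s.\ for almost every $s$. The conclusions of Proposition~\ref{prop:local} then hold on $[s,T]$ for every $s>0$.

\subsection{Proof of the Morrey bound}
In this subsection Assumption~\ref{ass:2} holds, $T$ is fixed, and constants may depend on $T$. We put $c_0=3\gamma_1/2$.

\subsubsection{Approximate subsolutions of the porous medium equation}
Fix functions $\zeta_i\in C_c^\infty(B_{1/2})$, $i\ge1$, such that every nonnegative $\varphi\in C_c^\infty(B_{1/2})$ is a $C^2$ limit of functions $\zeta_i^4$. This is possible by separability, since $\varphi$ is the limit of $(\chi(\varphi+\delta)^{1/4})^4$ as $\delta\downarrow0$, for a cutoff $\chi$ equal to $1$ on the support of $\varphi$. Let $Q=(0,2)\times B_{1/2}$ and $Q'=(1,2)\times B_{1/4}$.

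\begin{lemma}\label{lem:pme}
For every $C_0$ there is $C_1$ with the following property. For every $\eps>0$ there is $J\in\mathbb N$ such that, if $e\ge0$ satisfies
\begin{gather}
\sup_{0\le t\le2}\int_{B_{1/2}}e(t)+\iint_Q(e^2+|\nabla e|^2)\le C_0,\label{eq:a}\\
\int\zeta_i^4\bigl(e(t)-e(s)\bigr)\le c_0\int_s^t\!\!\int e^2\Delta\zeta_i^4+\frac1J\qquad(i\le J,\ 0\le s\le t\le2),\label{eq:b}
\end{gather}
then $\iint_{Q'}(e-C_1)_+^2\le\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: compactness.} Let $e_J$ satisfy \eqref{eq:a} and \eqref{eq:b}, with $J\to\infty$. For $J\ge i$, the function $\int\zeta_i^4e_J(t)-c_0\int_0^t\int e_J^2\Delta\zeta_i^4$ is within $1/J$ of its running infimum. The second term has uniformly bounded variation. By Helly's theorem and a diagonal argument, along a subsequence $\int\zeta_i^4e_J$ converges in $L^2(0,2)$ for every $i$.

The $\zeta_i^4$ span a dense subspace of $L^2(B_{1/2})$. By Rellich's theorem, for each $\delta>0$ there is therefore $I$ such that
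\[
\|v\|_{L^2(B_{1/2})}\le\delta\|v\|_{W^{1,2}(B_{1/2})}+I\sum_{i\le I}\Bigl|\int\zeta_i^4v\Bigr| .
\]
Hence the subsequence converges in $L^2(Q)$. Its limit $e$ satisfies \eqref{eq:a}, with an essential supremum, and $\partial_te\le c_0\Delta e^2$ in distributions. Arguing by contradiction, we see that it suffices to bound every such $e$ on $Q'$ by a constant $C_1$ depending only on $C_0$, $c_0$ and $d$.

\emph{Step 2: a chain rule.} We only know that $\nabla e^2$ is integrable, so nonlinear test functions need justification. Let $\Phi(0)=\Phi'(0)=0$ and $0\le\Phi''\in C_c(0,\infty)$. We claim that, on $(0,2)\times B_{1/3}$,
\begin{equation}\label{eq:renorm}
\partial_t\Phi(e)+2c_0\Phi''(e)e|\nabla e|^2\le c_0\Delta\int_0^e2\sigma\Phi'(\sigma)\,\rd\sigma .
\end{equation}
Let $E=\chi e$, where $0\le\chi\in C_c^\infty(B_{1/2})$ equals $1$ on $B_{2/5}$. A subscript $\delta$ denotes convolution in space with $\prod_j(\pi\delta)^{-1}\operatorname{sech}(x_j/\delta)$. This kernel and its derivatives are exponentially small away from the origin. Hence $\partial_tE_\delta\le c_0\Delta(E^2)_\delta+o(1)$, where the error tends to $0$ in $L^1((0,2)\times B_{1/3})$. As $\Phi'$ is bounded and nonnegative,
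\[
\partial_t\Phi(E_\delta)+c_0\Phi''(E_\delta)\nabla E_\delta\cdot\nabla(E^2)_\delta\le c_0\operatorname{div}\bigl(\Phi'(E_\delta)\nabla(E^2)_\delta\bigr)+o(1).
\]
The kernel is comparable to a product of two-sided exponential densities, so it satisfies the Poincar\'e inequality with constant $C\delta^2$. The difference $\nabla(E^2)_\delta-2E_\delta\nabla E_\delta$ is twice the covariance of $E$ and $\nabla E$ under the kernel. Therefore
\[
|\nabla(E^2)_\delta-2E_\delta\nabla E_\delta|\le C\delta\,(|\nabla E|^2)_\delta .
\]
Since $|\operatorname{sech}'|\le\operatorname{sech}$ and $E\ge0$, we also have $\delta|\nabla E_\delta|\le\sqrt d\,E_\delta$. Thus $\Phi''(E_\delta)\delta|\nabla E_\delta|$ is uniformly bounded, and it tends to $0$ in measure. As $(|\nabla E|^2)_\delta$ converges in $L^1$, we may replace $\nabla(E^2)_\delta$ by $2E_\delta\nabla E_\delta$ on the left. Letting $\delta\downarrow0$ gives \eqref{eq:renorm}.

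\emph{Step 3: Moser iteration.} Let $p>1$ and let $\Phi''(\sigma)$ increase to $p(p-1)\sigma^{p-2}$. Wherever $e^{p+1}$ is locally integrable, we obtain
\[
\partial_te^p+\frac{8c_0p(p-1)}{(p+1)^2}\bigl|\nabla e^{(p+1)/2}\bigr|^2\le\frac{2c_0p}{p+1}\Delta e^{p+1}.
\]
For $k\ge0$ put
\[
p_k=(1+2/d)^{k+1},\quad Q_k=(1-2^{-k},2)\times B_{1/4+2^{-k}/12},\quad Y_k=1+\iint_{Q_k}e^{p_k+1}.
\]
We use the Gagliardo--Nirenberg inequality
\[
\int_{\R^d}|v|^{2+2\mu/d}\le C_d\int_{\R^d}|\nabla v|^2\,\Bigl(\int_{\R^d}|v|^\mu\Bigr)^{2/d},\qquad1\le\mu\le2 .
\]
With $\mu=1$ and $v=E$, it bounds $Y_0$ in terms of $C_0$. For $p=p_k$, testing with a cutoff bounds $\operatorname{ess\,sup}_t\int e^p+\iint|\nabla e^{(p+1)/2}|^2$ by $C4^kY_k$ on the cylinder halfway between $Q_k$ and $Q_{k+1}$. Apply the Gagliardo--Nirenberg inequality to $e^{(p+1)/2}$ times a cutoff, with $\mu=2p/(p+1)$. This gives $Y_{k+1}\le C^{k+1}Y_k^{1+2/d}$. Hence $Y_k^{1/p_k}\le C_1$ for all $k$, and $e\le C_1$ on $Q'$.
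\end{proof}

\subsubsection{Iteration over scales}
Theorem~\ref{thm:morrey} is contained in the following statement.

\begin{proposition}\label{prop:morrey}
There is a constant $C_T$ with the following property. Consider a family of processes, admissible on $[s,T]$ for every $s>0$, for which $\int_0^Tt^{1/4}\|u\|_4^4\,\rd t$ is tight. Then \eqref{eq:morrey} holds for each of them, with a tight family of variables $\Xi$.
\end{proposition}

\begin{proof}
Write $e=|u|^2$.

\emph{Step 1: weights.} Let $x\in\D$, $\delta_x=\operatorname{dist}(x,\partial\D)$, and let $r$ be small. We define a map $\Psi\colon B_1\to\overline\D$. If $\delta_x\ge r$, put $\Psi(y)=x+ry$. Otherwise, let $\phi$ parametrize $\partial\D$ as a graph over its tangent plane at the point closest to $x$, let $n$ be the outer normal, and put
\[
\Theta(\xi',\xi_d)=\phi(\xi')-\xi_dn(\phi(\xi')),\qquad\Psi(y)=\Theta(ry',|\delta_x+ry_d|).
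\]
The matrix $D\Theta(0)$ is orthogonal, and the derivatives of $\Theta$ are bounded uniformly in $x$. In both cases $\Psi$ is at most two-to-one, and
\[
\D(x,r/8)\subset\Psi(B_{1/4}),\qquad\D\cap\Psi(B_1)\subset U:=\D(x,2r).
\]
For $\zeta\in C_c^\infty(B_1)$ define $\rho(x')=\sum_{\Psi(y)=x'}\zeta(y)^4$ on $\D$. In the second case $\rho\circ\Theta$ is the restriction of a smooth function that is even in $\xi_d$. Thus in both cases $\rho\in C^\infty(\overline\D)$ and $\partial_n\rho=0$. Moreover,
\[
\rho\le C_\zeta\one_U,\qquad|\nabla\rho|\le C_\zeta r^{-1}\rho^{3/4},\qquad|\Delta\rho|\le C_\zeta r^{-2}\rho^{1/2}.
\]
For $v\in L^1(\D)$, a change of variables gives
\begin{equation}\label{eq:change}
\begin{aligned}
\int v\rho&=r^d\int_{\operatorname{supp}\zeta}(v\circ\Psi)\bigl(\zeta^4+O_\zeta(r)\bigr),\\
\int v\Delta\rho&=r^{d-2}\int_{\operatorname{supp}\zeta}(v\circ\Psi)\bigl(\Delta\zeta^4+O_\zeta(r)\bigr).
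\end{aligned}
\end{equation}

Let $X_0=\|u\|_{L^2(U)}$, $X_1=\|\rho^{1/4}\nabla u\|_2$ and $X_2=\|\rho^{1/2}\Delta u\|_2$. Integration by parts gives $X_1^2\le X_0X_2+C_\zeta r^{-1}X_0X_1$. Hence $r^{-2}X_1^2\le\delta X_2^2+C_{\zeta,\delta}r^{-4}X_0^2$ for every $\delta>0$. Furthermore,
\begin{gather*}
-(\Delta u,\Delta(\rho u))\le-X_2^2+C_\zeta X_2(r^{-1}X_1+r^{-2}X_0),\\
|(\Delta u,\rho u)|\le C_\zeta X_0X_2,\qquad\|G(u)\|_{\ell^2}^2\lesssim1+e+|\nabla u|^2 .
\end{gather*}
Inserting these bounds in \eqref{eq:local} and using $u\cdot F\le0$, we obtain
\begin{equation}\label{eq:LE}
\rd\!\int\rho e+2\gamma_1\!\int\rho e|\nabla u|^2\,\rd t\le\Bigl[c_0\!\int e^2\Delta\rho+C_\zeta r^{-4}\!\int_U(1+e)\Bigr]\rd t+\rd M^\rho .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:QV}
\rd\langle M^\rho\rangle\le C_\zeta r^d\int\rho\,(1+e^2+e|\nabla u|^2)\,\rd t .
\end{equation}
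Fix $\zeta_0\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For $i\ge0$, let $\rho_i$ be the weight associated with $\zeta_i$. Then $\rho_i\le C_{\zeta_i}\rho_0$.

\emph{Step 2: cells.} The parameters $\theta\in(0,1/16]$, $J\in\mathbb N$ and $\Lambda\ge1$ will be chosen in Step 4. For an integer $j$, large in terms of these parameters, and for $k\ge0$, put
\[
r_k=2^{-j\beta/2}\theta^k,\qquad a_k=\max\bigl\{2^{j(1-\beta)}\theta^{-k\beta},\ \Lambda r_k^{-2}\bigr\},\qquad\tau_k=r_k^2/a_k .
\]
The number $a_k$ will bound the size of $e$ at scale $r_k$. For large $j$ we have $a_0=2^{j(1-\beta)}$ and $\tau_0=2^{-j}$. Also
\[
a_{k+1}\ge\theta^{-\beta}a_k,\qquad\theta^4\tau_k\le\tau_{k+1}\le\theta^2\tau_k .
\]
Let $s_0=\tau_0$ and $s_{k+1}=s_k+3\tau_k$, so that $s_k\le5\tau_0$.

A \emph{cell} of generation $(j,k)$ is a pair $(x,t_1)$. Here $x$ belongs to a fixed maximal $r_k/16$-separated subset of $\D$, and $t_1\in T-\tau_k\mathbb N$ satisfies $I:=[t_1-\tau_k,t_1+2\tau_k]\subset[s_k,T]$. The \emph{core} of the cell is $[t_1+\tau_k,t_1+2\tau_k]\times\D(x,r_k/8)$. The time intervals of the cores cover $[s_{k+1},T]$. Every set $\D(x',r_k/16)$, $x'\in\D$, lies in one of the sets $\D(x,r_k/8)$.

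When working with one cell we drop the index $k$. Let $\chi(t)=\min\{1,(t-t_1+\tau)/\tau\}$. Consider the local martingale $\int_{t_1-\tau}^t\chi\,\rd M^{\rho_0}$ on $I$, and the local martingales $M^{\rho_i}_t-M^{\rho_i}_{t_1}$, $1\le i\le J$, on $[t_1,t_1+2\tau]$. The cell is \emph{good} if each of them satisfies, at all times,
\begin{equation}\label{eq:good}
|M_t|\le a^{3/4}r^d+\tfrac12a^{-1/4}r^{-d}\langle M\rangle_t .
\end{equation}
By the exponential martingale inequality, a cell fails to be good with probability at most $2(J+1)\exp(-\sqrt a)$. A generation contains at most $Cr_k^{-d}\tau_k^{-1}\le Ca_k^{d/2+2}$ cells, and $a_k\ge2^{j(1-\beta)}\theta^{-k\beta}$.

Let $\Omega_{j_0}$ be the event that all cells with $j\ge j_0$ are good and that
\[
\int_0^Tt^{1/4}\|u\|_4^4\,\rd t\le2^{j_0/4}.
\]
Summing over $j$ and $k$, we find that $\Prob(\Omega_{j_0})\to1$ as $j_0\to\infty$, uniformly over the family. From now on we work on $\Omega_{j_0}$, with $j\ge j_0$.

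We shall prove by induction on $k$ that
\begin{equation}\label{eq:ind}
\int_{I'}\int_{\D(x',r_k)}e^2\le a_k^2\tau_kr_k^d
\end{equation}
for all $x'\in\D$ and all intervals $I'\subset[s_k,T]$ of length $\tau_k$. For $k=0$ the left side is at most $\tau_0^{-1/4}2^{j/4}=2^{j/2}$. The right side is $r_0^{d+4}/\tau_0=2^{j/2}$, because $\beta=1/(d+4)$.

\emph{Step 3: estimates on one cell.} Assume \eqref{eq:ind} for some $k$, and take a cell of that generation. By covering and the Cauchy--Schwarz inequality,
\[
\iint_{I\times U}(1+e^2)\lesssim ar^{d+2},\qquad\iint_{I\times U}(1+e)\lesssim a\tau r^d=r^{d+2}.
\]
In particular,
\begin{equation}\label{eq:small}
r^{-4}\iint_{I\times U}(1+e)\lesssim\Lambda^{-1}ar^d .
\end{equation}
Multiply \eqref{eq:LE} for $\rho_0$ by $\chi$ and integrate. The term containing $\chi'$ and the drift terms on the right are $O(ar^d)$. By \eqref{eq:QV} and \eqref{eq:good}, the martingale at time $t$ is at most $Car^d+Ca^{-1/4}\int_{t_1-\tau}^t\chi\int\rho_0e|\nabla u|^2$. For large $j$ the last term is absorbed on the left, and
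\begin{equation}\label{eq:cacc}
\sup_{[t_1,t_1+2\tau]}\int\rho_0e+\int_{t_1}^{t_1+2\tau}\!\!\int\rho_0e|\nabla u|^2\le Car^d .
\end{equation}
Define $\tilde e(s,y)=a^{-1}e(t_1+\tau s,\Psi(y))$. Since $|\nabla e|^2\le4e|\nabla u|^2$, this function satisfies \eqref{eq:a} with a constant $C_0$ that does not depend on $\theta$, $J$, $\Lambda$, $j$ or $k$.

Next divide \eqref{eq:LE} for $\rho_i$, $1\le i\le J$, by $ar^d$. By \eqref{eq:QV}, \eqref{eq:good} and \eqref{eq:cacc}, the martingale contributes at most $C_Ja^{-1/4}$. Using \eqref{eq:change} and \eqref{eq:small}, we get for $0\le s\le t\le2$
\begin{equation}\label{eq:approx}
\int\zeta_i^4\bigl(\tilde e(t)-\tilde e(s)\bigr)\le c_0\int_s^t\!\!\int\tilde e^2\Delta\zeta_i^4+C_J\bigl(r+\Lambda^{-1}+a^{-1/4}\bigr).
\end{equation}

\emph{Step 4: the induction.} Let $C_1$ be given by Lemma~\ref{lem:pme}. Choose $\theta$ so small that $2|B_1|C_1^2+1\le\theta^{-2\beta}$. Let $\eps>0$ be small in terms of $\theta$, and take $J$ from Lemma~\ref{lem:pme}. Then choose $\Lambda$, and finally the lower bound on $j$, so that the error in \eqref{eq:approx} is at most $1/J$. The lemma shows that the integral of $(e-C_1a_k)_+^2$ over each core is at most $C\eps a_k^2\tau_kr_k^d$.

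A cylinder $I'\times\D(x',r_{k+1})$ as in \eqref{eq:ind} at level $k+1$ is covered by two cores. Since $e^2\le2C_1^2a_k^2+2(e-C_1a_k)_+^2$,
\[
\int_{I'}\int_{\D(x',r_{k+1})}e^2\le\bigl(2|B_1|C_1^2+C\eps\theta^{-d-4}\bigr)a_k^2\tau_{k+1}r_{k+1}^d .
\]
We take $\eps$ with $C\eps\theta^{-d-4}\le1$. As $\theta^{-2\beta}a_k^2\le a_{k+1}^2$, this proves \eqref{eq:ind} at level $k+1$.

Thus \eqref{eq:cacc} holds for every cell. It gives $\int_{\D(x,r_k/16)}e(t)\le Ca_kr_k^d$ for all $k$, all $x\in\D$ and all $t\in[5\cdot2^{-j},T]$. For $r\le r_0/16$, compare $r$ with the next larger radius $r_k/16$. For $r_0/16<r\le1$, cover $\D(x,r)$ by balls of radius $r_0/16$. In both cases
\[
r^{-d}\int_{\D(x,r)}e(t)\le C_T\bigl(r^{-2}+2^{j(1-\beta)}r^{-\beta}\bigr).
\]
Given $t\in(0,T]$, take the least $j\ge j_0$ with $5\cdot2^{-j}\le t$. Then $2^j\le(2^{j_0}T+10)/t$. So the least $\Xi\ge0$ for which \eqref{eq:morrey} holds is at most $C_T(2^{j_0}T+10)$ on $\Omega_{j_0}$.
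\end{proof}

\begin{lemma}[Form bound]\label{lem:form}
Let $\vartheta=4(1-\beta)/(4-\beta)$, so that $\vartheta<1$. If \eqref{eq:morrey} holds, then
\[
K(u(t))\le C(1+\Xi)^2t^{-\vartheta},\qquad0<t\le T .
\]
\end{lemma}

\begin{proof}
Let $\mu(r)$ be the right side of \eqref{eq:morrey}. Extend $u(t)$ by zero, and extend $\psi\in W^{2,2}(\D)$ by an operator that is bounded on $L^2$ and on $W^{2,2}$. For $r\le1$, take a Littlewood--Paley decomposition $\psi=\sum_{j\ge0}\psi_j$ at the length scales $2^{-j}r$. Then $\|\psi_0\|_{L^2}\lesssim\|\psi\|_2$, and $\|\psi_j\|_{L^2}\lesssim4^{-j}r^2\|\psi\|_{W^{2,2}}$ for $j\ge1$.

We have $\psi_j=\chi_j*\psi_j$, where $\chi_j$ is a fixed Schwartz kernel rescaled to length $2^{-j}r$. Hence $|\psi_j|^2\lesssim|\chi_j|*|\psi_j|^2$, and Fubini's theorem gives
\[
\|u\psi_j\|_2^2\lesssim\mu(2^{-j}r)\|\psi_j\|_{L^2}^2\le4^j\mu(r)\|\psi_j\|_{L^2}^2 .
\]
By the triangle inequality, $\|u\psi\|_2^2\lesssim\mu(r)\|\psi\|_2^2+r^4\mu(r)\|\psi\|_{W^{2,2}}^2$. Choose $r^{4-\beta}=c(1+\Xi)^{-1}t^{1-\beta}$. For small $c$, the coefficient of $\|\psi\|_{W^{2,2}}^2$ is at most $\delta_*$, and $K(u(t))\lesssim\mu(r)\lesssim r^{-4}$.
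\end{proof}

\subsection{Proof of well-posedness in the variational setting}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
It suffices to work on a fixed interval $[0,T]$. For any family of admissible processes on $[0,T]$,
\begin{equation}\label{eq:tight}
\int_0^T\|u\|_4^4\,\rd t\ \text{ is tight}\quad\Longrightarrow\quad\int_0^TK(u)\,\rd t\ \text{ is tight}.
\end{equation}
Under Assumption~\ref{ass:2} this follows from Proposition~\ref{prop:morrey} and Lemma~\ref{lem:form}. If $d\le4$, it follows from $\|\psi\|_4^2\lesssim\|\psi\|_{W^{2,2}}\|\psi\|_2$, which gives $K(v)\lesssim\|v\|_4^4$.

\emph{Step 1: estimates, uniqueness and stability.} The path regularity of an energy solution follows from \eqref{eq:ito} and Proposition~\ref{prop:local}. By \eqref{eq:coer},
\begin{equation}\label{eq:dcoer}
\rd\|u\|_*^2+c\cN(u)\,\rd t\le C(1+\|g^{(0)}\|_2^2)\,\rd t+\rd M,
\end{equation}
with $\rd\langle M\rangle\le4\|u\|_*^2\|G(u)\|_2^2\,\rd t$. Localizing and taking expectations bounds $\E\int_0^T\cN(u)$, and hence $\E\int_0^T\|G(u)\|_2^2$. The Burkholder--Davis--Gundy inequality then gives \eqref{eq:energy}.

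For two energy solutions and $w=u-v$, Lemma~\ref{lem:mono} gives
\begin{equation}\label{eq:dmono}
\rd\|w\|_*^2+cD(u,v)\,\rd t\le C\bigl(1+K(u)+K(v)\bigr)\|w\|_*^2\,\rd t+\rd M .
\end{equation}
Consider a family of energy solutions whose data have tight $H^{-1}$ norms. By \eqref{eq:dcoer}, Lemma~\ref{lem:gronwall} and \eqref{eq:tight}, $\int_0^TK(u)$ is tight. Applying Lemma~\ref{lem:gronwall} to \eqref{eq:dmono} proves uniqueness and continuous dependence. It also shows that data which are Cauchy in probability in $H^{-1}$ give solutions which are Cauchy in probability in
\[
\mathcal X=C([0,T];H^{-1})\cap L^2(0,T;H^1)\cap L^4(0,T;L^4).
\]
By \eqref{eq:lip} and Assumption~\ref{ass:1}, the maps $b\colon\mathcal X\to L^1(0,T;Z^*)$ and $G\colon\mathcal X\to L^2(0,T;L^2(\ell^2))$ are continuous. Limits of energy solutions are therefore energy solutions. By density, it remains to prove existence for $u_0\in L^2_{\mathcal F_0}(\Omega;L^2)$.

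\emph{Step 2: approximation.} Let $\Pi_n$ be the nearest-point projection of $\R^3$ onto the closed ball of radius $n$. Consider \eqref{eq:adm} with
\[
F=F_n(u)=\gamma_2\Pi_{n^2}(\Delta R_{1/n}u)\times\Pi_nu-\kappa\bigl(f(u)-f(\Pi_nu)\bigr).
\]
Then $u\cdot F_n(u)\le0$. The drift equals $-Au-\gamma_1h_*^{-1}R^{-1}f(u)$ plus a map that is Lipschitz on $L^2$ and vanishes at $0$. We apply the existence theorem quoted above with $\mathcal H=(H^{-1},\|\cdot\|_*)$, $X_1=H^1$, $X_2=L^4$, $q_1=2$, $q_2=4$ and $A_2=-\gamma_1h_*^{-1}f$. Its hypotheses follow from \eqref{eq:lin}, the monotonicity of $f$, and $\|w\|_2^2\lesssim\|w\|_*\|w\|_{H^1}$. We obtain admissible processes $u_n$ with $u_n(0)=u_0$. By \eqref{eq:local} with $\rho=1$ and Lemma~\ref{lem:gronwall},
\begin{equation}\label{eq:unif}
\sup_{t\le T}\|u_n\|_2^2+\int_0^T\bigl(\|u_n\|_{H^2}^2+\|u_n\|_4^4\bigr)\rd t\quad\text{is tight}.
\end{equation}
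By \eqref{eq:tight}, so is $\int_0^TK(u_n)$.

\emph{Step 3: convergence.} Let $E_n=F_n(u_n)-\gamma_2P(u_n)$. We claim that
\begin{equation}\label{eq:err}
\|E_n\|_{4/3}^{4/3}+n^{1/2}\|E_n\|_{C^1(\overline\D)^*}\lesssim\|u_n\|_{H^2}^2+\|u_n\|_4^4 .
\end{equation}
The first term is bounded by H\"older's inequality. For the second, write $u=u_n$ and $z=R_{1/n}u$. Then
\begin{gather*}
\|f(u)-f(\Pi_nu)\|_1\le n^{-1}\|u\|_4^4,\qquad\|(\Pi_{n^2}\Delta z-\Delta z)\times\Pi_nu\|_1\le n^{-1}\|\Delta u\|_2^2,\\
\|\Delta z\times(\Pi_nu-u)\|_1\le n^{-1}\|\Delta u\|_2\|u\|_4^2,\\
|(\Delta(z-u)\times u,\varphi)|\lesssim\|\nabla(z-u)\|_2\|u\|_{H^1}\|\varphi\|_{C^1}\lesssim n^{-1/2}\|u\|_{H^2}^2\|\varphi\|_{C^1},
\end{gather*}
which proves \eqref{eq:err}.

The difference $w=u_n-u_l$ satisfies \eqref{eq:dmono} with the additional term $2|(E_n-E_l,Rw)|\,\rd t$ on the right. For $s>0$ we have $\|(1-e^{s\Delta})Rw\|_4\lesssim s\|w\|_4$ and $\|e^{s\Delta}Rw\|_{C^1}\le C_s\|w\|_2$. Hence
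\[
|(E_n,Rw)|\le Cs\|E_n\|_{4/3}\|w\|_4+C_s\|E_n\|_{C^1(\overline\D)^*}\|w\|_2,
\]
and likewise for $E_l$. Let $n,l\to\infty$ and then $s\downarrow0$. By \eqref{eq:unif} and \eqref{eq:err}, the integral of the additional term tends to $0$ in probability. Lemma~\ref{lem:gronwall} shows that $(u_n)$ is Cauchy in probability in $\mathcal X$. By \eqref{eq:err}, its limit satisfies \eqref{eq:main} when tested with smooth elements of $Z$. These are dense in $Z$, so the limit is an energy solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L2}]
Apply Proposition~\ref{prop:local} with $s=0$. For $d\le4$ we have
\[
L^\infty(0,T;L^2)\cap L^2(0,T;H^2)\subset L^4(0,T;H^1)\subset L^4(0,T;L^4),
\]
so every solution in this class is an energy solution.
\end{proof}

\subsection{Proof of well-posedness with rough initial data}
We now assume the hypotheses of Theorem~\ref{thm:rough}. In particular,
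\[
\|G(u)-G(v)\|_2\le L\|u-v\|_2,\qquad\|G(u)\|_2\le C_T(1+\|u\|_2).
\]

\subsubsection{Weighted estimates}
Differentiating the weight in $t^\eps\|w\|_*^2$ produces the term $\eps t^{\eps-1}\|w\|_*^2$. We control it by using the equation once more.

\begin{lemma}\label{lem:hardy}
Let $u,v$ be solutions and $\mathcal M=\int_0^\cdot(G(u)-G(v))\,\rd W$. Alternatively, let $u$ be a solution, $v=0$ and $\mathcal M=\int_0^\cdot G(u)\,\rd W$. Let $w$ and $m$ be as in Lemma~\ref{lem:mono}. For $0<\eps\le1/4$ and $\tau>0$ put
\[
Y=\int_0^\tau t^\eps D(u,v)\,\rd t,\qquad U=\int_0^\tau t^\eps\|m\|_4^4\,\rd t .
\]
Then, pathwise and with a constant independent of $\eps$ and $\tau$,
\begin{equation}\label{eq:hardy}
\eps\int_0^\tau t^{\eps-1}\|w\|_*^2\,\rd t\lesssim\|w(0)\|_{H^{-1-2\eps}}^2+\eps Y+\eps Y^{3/4}U^{1/4}+\tau^\eps\sup_{t\le\tau}\|\mathcal M\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
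Split $w(0)=w_t^-+w_t^+$, where $w_t^-$ is the spectral component with $1-\Delta\le t^{-1/2}$. Test the integrated equation for $w(t)$ with $Rw(t)$. By \eqref{eq:lip} and Young's inequality, for almost every $t$,
\begin{align*}
\|w(t)\|_*^2\lesssim{}&\|w_t^-\|_{H^{-1}}^2+t^{-1}\|w_t^+\|_{H^{-3}}^2+t\|w(t)\|_{H^1}^2+\|\mathcal M(t)\|_2^2\\
&+\|w(t)\|_{H^1}\int_0^t\|w\|_{H^1}+\|w(t)\|_4\int_0^t\|m\|_4D(u,v)^{1/2}.
\end{align*}
Multiply by $\eps t^{\eps-1}$ and integrate. For an eigenvalue $\lambda$ of $1-\Delta$,
\[
\int_0^{\lambda^{-2}}\eps t^{\eps-1}\lambda^{-1}\,\rd t+\int_{\lambda^{-2}}^\infty\eps t^{\eps-2}\lambda^{-3}\,\rd t=\frac{\lambda^{-1-2\eps}}{1-\eps},
\]
which handles the first two terms. For the last two, use H\"older's inequality and Hardy's inequality
\[
\int_0^\tau t^\eps\Bigl(\frac1t\int_0^ty\Bigr)^p\rd t\le\Bigl(\frac p{p-1-\eps}\Bigr)^p\int_0^\tau t^\eps y^p\,\rd t,\qquad p\in\{2,\tfrac43\}.
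\]
It remains to note that $\int_0^\tau t^\eps\|w\|_4^4\le2Y$ and $\int_0^\tau t^\eps\|m\|_4^{4/3}D(u,v)^{2/3}\le U^{1/3}Y^{2/3}$.
\end{proof}

\begin{proposition}\label{prop:weighted}
There are $\eps_0\in(0,1/4]$ and $T_0\in(0,1]$ with the following property. Let $u,v$ be solutions whose data are bounded in $B^{-1}_{2,\infty}$ by a constant $N\ge1$. Put $w=u-v$ and
\[
\sigma=T_0\wedge\inf\Bigl\{t:\int_0^t\bigl(K(u)+K(v)\bigr)\ge1\Bigr\}.
\]
Then, for $0<\eps\le\eps_0$ and $T>0$, with constants independent of $\eps$ and $N$,
\begin{equation}\label{eq:w1}
\E\int_0^Tt^\eps\cN(u)\,\rd t\le C_TN^2\eps^{-1},\qquad\sup_{0<t\le T}t^\eps\|u(t)\|_*^2<\infty\quad\text{a.s.},
\end{equation}
and
\begin{multline}\label{eq:w2}
\sup_{t>0}\E\bigl[\one_{\{t\le\sigma\}}t^\eps\|w(t)\|_*^2\bigr]+\E\int_0^\sigma t^\eps D(u,v)\,\rd t\\
\le C\,\E\|w(0)\|_{H^{-1-2\eps}}^2+CN^2\eps^3 .
\end{multline}
\end{proposition}

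\begin{proof}
Inequalities \eqref{eq:dcoer} and \eqref{eq:dmono} hold on $(0,\infty)$. By Theorem~\ref{thm:morrey} and Lemma~\ref{lem:form}, $K(u)$ and $K(v)$ are integrable near $0$, so $\sigma>0$ a.s.

Let $\tau>0$ be a bounded stopping time up to which the integrals in \eqref{eq:class}, for $u$, $v$ and the given $\eps$, are bounded by a constant. In both cases of Lemma~\ref{lem:hardy}, the right side of \eqref{eq:hardy} then has finite expectation. Since $\int_0^1\rd t/t=\infty$, there are deterministic $s_n\downarrow0$ with
\begin{equation}\label{eq:sn}
\E\bigl[\one_{\{s_n\le\tau\}}s_n^\eps\|w(s_n)\|_*^2\bigr]\to0 .
\end{equation}
Below we integrate from $s_n$ on the event $\{s_n\le\tau\}$ and let $n\to\infty$. Local martingales are removed by localization and Fatou's lemma.

First take the case $w=u$ of Lemma~\ref{lem:hardy}, with $\tau\le T$. Here $Y=\int_0^\tau t^\eps\cN(u)$ and $U\le Y$. Multiply \eqref{eq:dcoer} by $t^\eps$. By \eqref{eq:hardy} and Doob's inequality,
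\[
c\,\E Y\le C\,\E\|u_0\|_{H^{-1-2\eps}}^2+C\eps\,\E Y+C_T\Bigl(1+\E\int_0^\tau\|u\|_2^2\,\rd t\Bigr).
\]
Use $\|u\|_2^2\le\delta t^\eps\|u\|_4^4+C_\delta t^{-\eps}$, and take $\eps_0$ and $\delta$ small. Letting $\tau\uparrow T$ and using \eqref{eq:besov} gives the first part of \eqref{eq:w1}. The second part follows from Lemma~\ref{lem:gronwall} applied to $t^\eps\|u\|_*^2$ on $[s_n,T]$. Indeed, the initial values tend to $0$ in probability by \eqref{eq:sn}, and $\int_0^Tt^{\eps-1}\|u\|_*^2<\infty$ by \eqref{eq:hardy}.

Now take $w=u-v$ and $\tau\le\sigma$. Let $S=\sup_t\E[\one_{\{t\le\tau\}}t^\eps\|w(t)\|_*^2]$. Multiply \eqref{eq:dmono} by $t^\eps\exp(-C\int_0^t(1+K(u)+K(v)))$. The exponential is bounded below on $[0,\sigma]$ by a fixed constant, so
\[
S+\E Y\lesssim\eps\,\E\int_0^\tau t^{\eps-1}\|w\|_*^2\,\rd t<\infty .
\]
We insert \eqref{eq:hardy}. For any $\delta>0$, Young's inequality gives $\eps Y^{3/4}U^{1/4}\le\delta Y+C_\delta\eps^4U$. By Doob's inequality,
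\[
\E\sup_{t\le\tau}\|\mathcal M\|_2^2\le C\,\E\int_0^\tau\|w\|_*\|w\|_{H^1}\,\rd t\le\delta\,\E Y+C_\delta S\int_0^{T_0}t^{-2\eps}\,\rd t,
\]
and the last integral is at most $2T_0^{1/2}$. Choose $\delta$ small, and then $\eps_0$ and $T_0$ small. After absorption,
\[
S+\E Y\lesssim\E\|w(0)\|_{H^{-1-2\eps}}^2+\eps^4\,\E U .
\]
By \eqref{eq:w1}, $\E U\lesssim N^2/\eps$. Letting $\tau\uparrow\sigma$ proves \eqref{eq:w2}.
\end{proof}

\subsubsection{Global well-posedness}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Solutions can be pasted along countable $\mathcal F_0$-measurable partitions, and Theorem~\ref{thm:var} provides a solution with datum $0$. We may therefore assume that all data are bounded in $B^{-1}_{2,\infty}$ by a constant $N$.

\emph{Step 1: uniqueness and stability.} Let $u^n,v^n$ be solutions such that $w^n=u^n-v^n$ satisfies $w^n(0)\to0$ in $H^{-2}$ in probability. Let $\sigma_n$ be the associated stopping times. By \eqref{eq:w1}, Proposition~\ref{prop:morrey} and Lemma~\ref{lem:form}, $\int_0^T(K(u^n)+K(v^n))$ is tight, and
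\begin{equation}\label{eq:sigma}
\lim_{s\downarrow0}\sup_n\Prob(\sigma_n<s)=0 .
\end{equation}
By \eqref{eq:besov} and interpolation, $\E\|w^n(0)\|_{H^{-1-2\eps'}}^2\to0$ for every $\eps'>0$. Since $\sigma_n\le1$, the left side of \eqref{eq:w2} increases when $\eps$ decreases. For fixed $\eps>0$, its upper limit as $n\to\infty$ is thus at most $CN^2(\eps')^3$ for all small $\eps'$. Hence it tends to $0$.

Apply Lemma~\ref{lem:gronwall} to \eqref{eq:dmono} on $[s',T]$, where $0<s'\le s$. For every $\lambda>0$ we obtain
\[
\limsup_n\Prob\Bigl(\sup_{[s,T]}\|w^n\|_*^2+\int_0^Tt^\eps D(u^n,v^n)\,\rd t>\lambda\Bigr)\le2\sup_n\Prob(\sigma_n<s').
\]
By \eqref{eq:sigma}, the left side is $0$. This proves \eqref{eq:conv}, and constant sequences give uniqueness.

\emph{Step 2: existence.} The data $R_{1/n}u_0$ lie in $L^2$, are bounded by $N$ in $B^{-1}_{2,\infty}$, and tend to $u_0$ in $H^{-2}$. Let $u^n$ be their energy solutions. By Step 1, they are Cauchy in the sense of \eqref{eq:conv}. Let $u$ be the limit. By \eqref{eq:lip} and H\"older's inequality with the weight $t^{1/4}$, we have $b(u^n)\to b(u)$ in $L^1(0,T;Z^*)$ and $G(u^n)\to G(u)$ in $L^2(0,T;L^2(\ell^2))$, in probability. Hence $u$ is a solution.

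\emph{Step 3: regularity.} The regularity at positive times follows from Proposition~\ref{prop:local}. It remains to prove continuity at $0$. By \eqref{eq:class} with $\eps=1/6$ and H\"older's inequality, almost surely $\int_0^t\|b(u)\|_{Z^*}=O(t^{1/8})$ and $\|G(u)\|_2\in L^3(0,1)$. By localization and Kolmogorov's criterion, the stochastic integral is then H\"older continuous in $L^2$ with any exponent below $1/6$. Fix $k>1+\delta$ with $Z^*\hookrightarrow H^{-k}$. Almost surely, as $t\downarrow0$,
\[
\|u(t)-u_0\|_{H^{-k}}=O(t^{1/8}),\qquad\|u(t)\|_{H^{-1}}=O(t^{-\eps})\quad\text{for every }\eps>0,
\]
where the second bound is from \eqref{eq:w1}. Interpolation gives $\|u(t)-u(t/2)\|_{H^{-1-\delta}}=O(t^c)$ for some $c>0$. Summing over the times $2^{-i}t$ shows that $u(t)\to u_0$ in $H^{-1-\delta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
For almost every $s>0$ we have $u(s)\in H^1$ a.s. By \cite[Theorem~3.4]{BEMO}, this datum gives a solution from time $s$ with paths in $C([s,\infty);H^1)\cap L^2_{\rm loc}([s,\infty);H^3)$, which has the stated regularity on $(s,\infty)$. It is an energy solution from time $s$, so it equals $u$ by Theorem~\ref{thm:var}.

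A solution given by \cite[Theorem~3.10]{BEMO} is continuous in $H^{-1}$ on $[0,\infty)$ by \eqref{eq:embed}, and it is an energy solution from every positive time. Apply Lemma~\ref{lem:gronwall} to \eqref{eq:dcoer} on $[s,T]$ and let $s\downarrow0$. This shows that it is an energy solution from time $0$, so it coincides with ours.
\end{proof}

\end{document}
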